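\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ct}{\hat{\theta}}
\newcommand{\ttt}{\tilde{\theta}}
\newcommand{\LB}{\Lambda_{\mathrm{B}}}
\newcommand{\LN}{\Lambda_{\mathrm{NB}}}
\newcommand{\ac}{\alpha_{\mathrm{c}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{Tight Bounds on Exponential Moments of the Quadratic Error in Parameter Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merhav derived lower bounds on exponential moments of the quadratic estimation error by a change of measure. He used them to bound the critical risk--sensitive factor $\ac$, the best Gaussian decay rate that the tail of the error can have. We give bounds with matching converses. In the Bayesian regime, we enclose the minimum cost between two values of a functional of $m$ posterior replicas, whose arguments differ by the optimal factor $m/(m-1)$. This determines $\ac$ for every prior and every channel in terms of Bhattacharyya affinities, and it yields an explicit formula for non--linear signals in white Gaussian noise. For a parameter of dimension $k$, we also give a bound with $k+1$ test points whose gap is logarithmic, and we find the optimal coefficient of the logarithm, $k(k+1)/2$. In the non--Bayesian regime, we strengthen Merhav's inequality to an identity for all families with finite divergences, and we determine $\ac$. For a fading channel, there is an interval of risk--sensitive factors on which the earlier bound stays finite, however it is optimized, although the true cost is infinite.
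\end{abstract}

\section{Introduction}

The risk--sensitive cost of an estimator $\ct$ of a parameter $\theta$ is the logarithm of $\E\exp\{\alpha|\ct-\theta|^2\}$, where $\alpha>0$. It penalizes large errors far more than the mean square error (MSE) does, and its minimizers are robust against perturbations of the model in the sense of the Kullback--Leibler divergence \cite{M11}. It also describes the tail of the error. The minimum cost is finite below a critical value $\ac$ of $\alpha$ and infinite above it, and so $\ac$ is the supremum of the rates $\alpha$ for which an error larger than $r$ can be given probability $O(e^{-\alpha r^2})$.

Merhav \cite[Theorem 1]{M17} proved two generic lower bounds on this cost, one in the Bayesian regime and one for unbiased estimators. Each combines a reference measure with an MSE bound under that measure. For linear signals and for certain signals of constant energy, the resulting bounds on $\ac$ were shown to be exact, by exhibiting an estimator in each case. No formula for $\ac$ in a general model was given, and the difficulty is different in the two regimes. In the Bayesian regime, the best reference measure depends on the unknown optimal estimator. In the non--Bayesian regime, the bound on the cost is not attained even for a linear signal in Gaussian noise.

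We are not aware of a later solution to these problems, but several lines of work are related. The extreme values of the minimum MSE over a divergence ball around a Gaussian model are studied in \cite{FDP}. Bayesian bounds for general losses appear in \cite{CGZ}, \cite{EVG}. Chernoff coefficients and their multi--point versions \cite{Mat} enter the MSE bounds of \cite{WW}, \cite{M12}, and the exponent of hypothesis exclusion \cite{MNW}. Optimal exponents for sequences of decision problems are studied in \cite{PS}, \cite{PL}, whereas $\ac$ is a property of one fixed experiment. For unbiased estimation, Barankin's duality \cite{Bar} was extended to convex losses by Kozek \cite{Koz}, and we use an argument of that type.

Our results in the Bayesian regime are as follows. We bound the minimum cost from both sides by an expression that involves neither an estimator nor a reference measure (Theorem 1). We give an explicit lower bound in terms of the prior and the Bhattacharyya affinities of the channel, which is attained in the linear Gaussian model (Theorem 2). We then determine $\ac$ for every model, with no regularity or moment condition (Theorem 3), and we evaluate it for signals in white Gaussian noise (Theorem 4). For example, for the prior $\mathcal N(0,\sigma^2)$ and a signal $x(\theta)$ that satisfies a weak local condition,
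\begin{equation}\label{intro}
\ac=\liminf_{|\theta-\theta'|\to\infty}\ \frac{1}{(\theta-\theta')^2}
\left[\frac{(|\theta|+|\theta'|)^2}{2\sigma^2}+\frac{\|x(\theta)-x(\theta')\|^2}{N_0}\right].
\end{equation}
Finally, we give a bound with $k+1$ test points and determine its worst--case gap up to an additive constant (Theorem 5).

In the non--Bayesian regime, we obtain the exact minimum cost (Theorem 1) and the exact critical value (Theorem 7). These two formulas are variational, and they assume finite divergences. We also give a simple bound that uses only the ingredients of the bound of \cite{M17}, contains it, and is attained in exponential families (Theorem 6).

The outline is as follows. Section 2 fixes the notation and recalls the bounds of \cite{M17}. Section 3 contains the generic result for both regimes. Section 4 develops the Bayesian regime, and Section 5 the non--Bayesian one.

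\section{Notation, Problem Setting and Preliminaries}

The parameter takes values in $\mathcal A\subseteq\R^k$, and $|\cdot|$ is the Euclidean norm. The observation $Y$ takes values in an arbitrary measurable space, and an estimator is a measurable function of $Y$ with values in $\R^k$. A Bayesian model is any joint distribution $P$ of $(\Theta,Y)$. A non--Bayesian model is a family $\{P_\theta,\ \theta\in\mathcal A\}$, and $\ct$ is unbiased if $\E_{\ttt}\ct=\ttt$ for all $\ttt\in\mathcal A$. The minimum costs are
\[
\LB^*(\alpha)=\inf_{\ct}\ \ln\E\, e^{\alpha|\ct(Y)-\Theta|^2},\qquad
\LN^*(\theta,\alpha)=\inf_{\ct\ \mathrm{unbiased}}\ \ln\E_\theta\, e^{\alpha|\ct(Y)-\theta|^2}.
\]
The second infimum is taken for a fixed $\theta$, so it is the largest lower bound that holds at $\theta$ for all unbiased estimators. In each regime, $\ac$ is the supremum of the values $\alpha>0$ with finite minimum cost, and $\ac=0$ if there are none. An infimum over the empty set is $\infty$. The symbol $\liminf_{u\to\infty}$ denotes the limit, as $r\to\infty$, of the infimum over all choices with $u\ge r$.

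For points $u_1,\ldots,u_m$ of a Hilbert space and a probability vector $w$, let $\bar u=\sum_iw_iu_i$ and $\Var_w(u)=\sum_iw_i|u_i-\bar u|^2$. The subscript is omitted when $w$ is uniform. For every $\eta$,
\begin{equation}\label{var}
\sum_iw_i|u_i-\eta|^2=\Var_w(u)+|\bar u-\eta|^2 .
\end{equation}
For points of $\R^k$, the vectors $w$ with a prescribed $\bar u$ form a polytope whose vertices have at most $k+1$ non--zero entries. We refer to this as Carath\'eodory's theorem.

The bounds of \cite[Theorem 1]{M17} follow from the inequality
\begin{equation}\label{dv}
\ln\E_Pe^Z\ge\E_QZ-D(Q\|P).
\end{equation}
They read
\begin{align}
\LB^*(\alpha)&\ge\alpha L_{\mathrm B}(Q)-D(Q\|P),\label{mb}\\
\LN^*(\theta,\alpha)&\ge\alpha L_{\mathrm{NB}}(\ttt)+\alpha|\ttt-\theta|^2-D(P_{\ttt}\|P_\theta).\label{mnb}
\end{align}
Here $L_{\mathrm B}(Q)$ is any lower bound on $\mmse(Q)=\inf_{\ct}\E_Q|\ct-\Theta|^2$, and $L_{\mathrm{NB}}(\ttt)$ is any lower bound on the MSE of unbiased estimators at $\ttt$. Reference measures are always taken to have finite divergence.

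The next lemma reduces Bayesian statements to bounded parameters. Let
\[
M(y)=\inf_\eta\E\{e^{\alpha|\Theta-\eta|^2}|y\},
\]
let $\mathcal E_n=\{|\Theta|\le n\}$, and let $\Lambda_n^*$ be the minimum cost in the model $P(\cdot|\mathcal E_n)$.

\begin{lemma}
There is an estimator $\theta^*$ that attains $M(y)$ for every $y$, so that $\LB^*(\alpha)=\ln\E M(Y)$. If $\beta_n>0$ is non--decreasing with limit $\alpha$, then $\Lambda_n^*(\beta_n)+\ln P(\mathcal E_n)\to\LB^*(\alpha)$. Moreover, $\LB^*$ is left--continuous.
\end{lemma}

\pf{Proof}
Fix $y$. The functions $F_n(\eta)=\E\{e^{\beta_n|\Theta-\eta|^2}1_{\mathcal E_n}|y\}$ increase to $F(\eta)=\E\{e^{\alpha|\Theta-\eta|^2}|y\}$. Apart from finitely many that vanish identically, they are smooth, strictly convex and coercive, with unique minimizers $\eta_n$ that are measurable in $y$. Let $M'=\lim_n\min F_n\le M(y)$. If $M'<\infty$, then $F_l(\eta_n)\le M'$ for $n\ge l$. Hence $\{\eta_n\}$ is bounded, and each limit point $\eta$ satisfies $F(\eta)\le M'$. So $M'=M(y)$ in all cases. When this value is finite, $\eta_n$ converges to the unique minimizer of $F$, which we take as $\theta^*(y)$. Otherwise we put $\theta^*(y)=0$. By monotone convergence,
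\[
P(\mathcal E_n)e^{\Lambda_n^*(\beta_n)}=\E\min F_n\ \uparrow\ \E M(Y).
\]
The left side is at most $e^{\LB^*(\beta_n)}$, which gives left--continuity.\eop

If $\Theta$ is bounded, define the tilted model $Q_\alpha$ by $\dd Q_\alpha/\dd P=\exp\{\alpha|\xi|^2-\LB^*(\alpha)\}$, where $\xi=\Theta-\theta^*(Y)$. As in \cite[Section 4.1]{M17}, the first--order condition for $\theta^*$ gives
\begin{equation}\label{tilt}
\E_{Q_\alpha}\{\xi|Y\}=0,\qquad\text{and hence}\qquad \LB^*(\alpha)=\alpha\mmse(Q_\alpha)-D(Q_\alpha\|P).
\end{equation}

\section{Generic Bounds and Their Tightness}

In the Bayesian regime, let $\Theta_1,\ldots,\Theta_m$ be drawn independently from the posterior given $Y$. We call them {\it replicas}, and we define
\[
R_m(\alpha)=\ln\E\Big[\big(\E\{e^{m\alpha\Var(\Theta_1,\ldots,\Theta_m)}|Y\}\big)^{1/m}\Big].
\]
In the non--Bayesian regime, fix $\theta$ and write $\ell_{\ttt}=\dd P_{\ttt}/\dd P_\theta$. A {\it test function} is a finite formal sum $g=\sum_ic_i\ell_{\theta_i}$, with $c_i\in\R^k$ and $\theta_i\in\mathcal A$. Put $b(g)=\sum_ic_i^T(\theta_i-\theta)$. For a distribution $Q$ of $Y$ with $q=\dd Q/\dd P_\theta$, let
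\[
L(Q)=\sup_g\big\{2b(g)-\E_\theta[\,|g|^2/q\,]\big\},
\]
where $0/0=0$. The proof of the following theorem is given at the end of the section.

\begin{theorem}
Let $\alpha>0$.
\begin{enumerate}
\item For every Bayesian model and every $m\ge2$,
\begin{equation}\label{sandwich}
R_m(\alpha)\le\LB^*(\alpha)\le R_m\Big(\frac{m\alpha}{m-1}\Big),
\end{equation}
and $m/(m-1)$ cannot be replaced by a smaller constant. Furthermore,
\begin{equation}\label{exactb}
\LB^*(\alpha)=\lim_{m\to\infty}R_m(\alpha)=\sup_Q\{\alpha\mmse(Q)-D(Q\|P)\}.
\end{equation}
\item If $D(P_{\ttt}\|P_\theta)<\infty$ for all $\ttt\in\mathcal A$, then
\begin{equation}\label{exactnb}
\LN^*(\theta,\alpha)=\sup_Q\{\alpha L(Q)-D(Q\|P_\theta)\}.
\end{equation}
Whenever the right side is finite, an unbiased estimator attains it.
\end{enumerate}
\end{theorem}

The new statement in part 1 is (\ref{sandwich}), together with the resulting limit. The last expression in (\ref{exactb}) is the minimax identity discussed in \cite[Section 2]{M11}, and we record it because it turns out to need no hypothesis. For $m=2$, (\ref{sandwich}) is an exponential counterpart of the identity $\mmse(P)=\frac12\E|\Theta_1-\Theta_2|^2$. The loss of order $1/m$ comes from replacing a mean by an average of $m$ samples, as in Maurey's empirical method \cite{Pis}. The upper bound guarantees that a good estimator exists without our having to find it, and this is what will determine $\ac$.

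In part 2, take $Q=P_{\ttt}$ and split $g/q$ into its mean and a centered part. This shows that $L(P_{\ttt})$ equals the Barankin bound at $\ttt$ plus $|\ttt-\theta|^2$. Thus (\ref{mnb}), with the Barankin bound, is the restriction of (\ref{exactnb}) to reference measures inside the family. Section 5.3 shows that this restriction can change an infinite value into a finite one. The assumption in part 2 excludes only parameter values for which (\ref{mnb}) is void.

\pf{Proof of part 1}
By (\ref{var}), $m\Var(\Theta_1,\ldots,\Theta_m)\le\sum_i|\Theta_i-\theta^*(Y)|^2$. So the conditional expectation in $R_m(\alpha)$ is at most $M(Y)^m$, which proves the lower bound.

For the upper bound, suppose first that $\Theta$ is bounded, and let $\xi_i=\Theta_i-\theta^*(Y)$. Then
\[
\frac{m^2}{m-1}\Var(\Theta_1,\ldots,\Theta_m)=\sum_i|\xi_i|^2-\frac1{m-1}\sum_{i\ne j}\xi_i^T\xi_j .
\]
The first sum tilts each replica to the posterior under $Q_\alpha$. Therefore
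\[
\E\Big\{e^{\frac{m^2\alpha}{m-1}\Var(\Theta_1,\ldots,\Theta_m)}\Big|y\Big\}
=M(y)^m\,\E_{Q_\alpha}\Big\{e^{-\frac{\alpha}{m-1}\sum_{i\ne j}\xi_i^T\xi_j}\Big|y\Big\}\ge M(y)^m .
\]
The last step is Jensen's inequality, since the tilted $\xi_i$ are independent and centered by (\ref{tilt}). This proves the upper bound for bounded $\Theta$.

In general, apply this to $P(\cdot|\mathcal E_n)$. The value of $e^{R_m}$ in that model, multiplied by $P(\mathcal E_n)$, is obtained by inserting $\prod_i1\{|\Theta_i|\le n\}$ into the conditional expectation that defines $R_m$ for $P$. Hence $\Lambda_n^*(\alpha)+\ln P(\mathcal E_n)\le R_m(m\alpha/(m-1))$, and Lemma 1 completes the proof of (\ref{sandwich}).

By (\ref{sandwich}), $\LB^*((1-1/m)\alpha)\le R_m(\alpha)\le\LB^*(\alpha)$, so left--continuity gives the limit in (\ref{exactb}). If $Q$ is the tilted model of $P(\cdot|\mathcal E_n)$, then $\alpha\mmse(Q)-D(Q\|P)=\Lambda_n^*(\alpha)+\ln P(\mathcal E_n)$. Together with Lemma 1 and (\ref{mb}), this gives the supremum formula.

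Finally, let $Y$ be constant and let $\Theta$ be the absolute value of a standard normal variable. Then $\ac=1/2$. For non--negative numbers, $m\Var(\theta_1,\ldots,\theta_m)\le(1-1/m)\sum_i\theta_i^2$, so $R_m(\beta)$ is finite for all $\beta<m/(2(m-1))$. Hence the constant is optimal.\eop

For part 2, let $\Phi(u)=e^{\alpha|u|^2}$, let $\Phi^*$ be its convex conjugate, and put
\[
J(g)=\E_\theta\Big[|g|\sqrt{\ln^+|g|}\Big].
\]
This is finite for every test function, because the divergences are finite. The supremum that defines $\Phi^*(g)$ is attained at the solution $u_g$ of $2\alpha u\Phi(u)=g$. Since $\Phi(u_g)\le\max\{|g|,e^{1/(4\alpha)}\}$, both $\Phi(u_g)$ and $|g||u_g|$ are integrable. We also need the inequality
\begin{equation}\label{young}
\sqrt\alpha\,xz\le z\sqrt{\ln^+(z/\delta)}+\delta e^{\alpha x^2},\qquad x,z\ge0,\ \delta>0.
\end{equation}
To see it, let $a=\ln^+(z/\delta)$. The case $\alpha x^2\le a$ is clear. Otherwise $\sqrt\alpha\,x-\sqrt a\le\sqrt{\alpha x^2-a}\le e^{\alpha x^2-a}$, and $ze^{-a}\le\delta$.

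The next lemma is a duality statement of the type of \cite{Bar}, \cite{Koz}.

\begin{lemma}
Under the assumption of part 2, suppose that $b(g)-\E_\theta\Phi^*(g)\le K<\infty$ for all test functions. Then some unbiased estimator satisfies $\E_\theta\Phi(\ct-\theta)\le K$.
\end{lemma}

\pf{Proof}
The set $\mathcal F_r=\{f:\E_\theta\Phi(f)\le r\}$ is convex, bounded and closed in $L^2(P_\theta;\R^k)$, hence weakly compact. By (\ref{young}) with small $\delta$, the quantity $\E_\theta[|f|\ell_{\ttt}1\{\ell_{\ttt}>N\}]$ tends to zero as $N\to\infty$, uniformly on $\mathcal F_r$. So $f\mapsto\E_{\ttt}f$ is weakly continuous on $\mathcal F_r$.

Fix $\theta_1,\ldots,\theta_n$, and let $h(a_1,\ldots,a_n)$ be the infimum of $\E_\theta\Phi(f)$ subject to $\E_{\theta_i}f=a_i$ for all $i$. By the previous paragraph, $h$ is a closed proper convex function, and the infimum is attained when it is finite. Its conjugate at $(c_1,\ldots,c_n)$ is $\sup_f\E_\theta[g^Tf-\Phi(f)]=\E_\theta\Phi^*(g)$, attained at $f=u_g$. Since $h=h^{**}$, we get $h(\theta_1-\theta,\ldots,\theta_n-\theta)\le K$.

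The weakly closed sets $\{f\in\mathcal F_K:\E_{\ttt}f=\ttt-\theta\}$, $\ttt\in\mathcal A$, therefore have the finite intersection property. They have a common element $f$, and we take $\ct=\theta+f$.\eop

\pf{Proof of part 2}
If $\ct=\theta+f$ is unbiased, then $2b(g)=2\E_\theta[g^Tf]\le\E_Q|f|^2+\E_\theta[|g|^2/q]$. Thus $\E_Q|f|^2\ge L(Q)$, and (\ref{dv}) shows that $\LN^*$ is at least the right side of (\ref{exactnb}), which we call $S$.

Suppose that $S<\infty$, and fix $g$. Put $Z=\E_\theta\Phi(u_g)$, $q=\Phi(u_g)/Z$ and $v=\E_Q|u_g|^2<\infty$. Then
\[
\E_\theta\Phi^*(g)=Z(2\alpha v-1),\qquad D(Q\|P_\theta)=\alpha v-\ln Z .
\]
The test function $g/(2\alpha Z)=qu_g$ gives $L(Q)\ge b(g)/(\alpha Z)-v$. Hence $S\ge b(g)/Z-2\alpha v+\ln Z$, that is,
\[
b(g)-\E_\theta\Phi^*(g)\le Z(1+S-\ln Z)\le e^S .
\]
Lemma 2, with $K=e^S$, completes the proof of Theorem 1.\eop

\section{The Bayesian Regime}

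\subsection{A Lower Bound Based on Bhattacharyya Affinities}

We begin with a bound that can be computed directly from the prior and the channel.

\begin{theorem}
Let $(\Theta,Y)$ have a density $P(\theta,y)$ with respect to the product of Lebesgue measure and a $\sigma$--finite measure $\dd y$. Let $m\ge2$, $a>\alpha$ and $\beta=a-(m-1)a(a-\alpha)/\alpha$. Then
\[
e^{\LB^*(\alpha)}\ge\left[\frac{a}{m(a-\alpha)}\Big(\frac{a-\beta}{\pi m}\Big)^{m-1}\right]^{k/2}
\int e^{\beta\Var(\theta_1,\ldots,\theta_m)}\prod_{i=1}^mP(\theta_i,y)^{1/m}\,\dd y\,\dd\theta_1\cdots\dd\theta_m .
\]
Equality holds if all the posteriors are Gaussian with covariance $I/(2a)$.
\end{theorem}

\pf{Proof}
Consider the Gaussian density on $(\R^k)^m$ given by
\[
W(\xi)=\left[\frac a{\pi m}\Big(\frac{a-\beta}{\pi m}\Big)^{m-1}\right]^{k/2}\exp\{-a|\bar\xi|^2-(a-\beta)\Var(\xi)\}.
\]
Each coordinate of each $\xi_i$ has variance $\frac1{2a}+\frac{m-1}{2(a-\beta)}=\frac1{2(a-\alpha)}$. So $\xi_i$ has the density $\phi(u)=((a-\alpha)/\pi)^{k/2}e^{-(a-\alpha)|u|^2}$. Fix an estimator and $y$, and let $f(u)=e^{\alpha|u|^2}P(\ct(y)+u,y)$. The inequality of arithmetic and geometric means gives
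\[
\int f=\int W(\xi)\,\frac1m\sum_i\frac{f(\xi_i)}{\phi(\xi_i)}\,\dd\xi\ \ge\ \int W(\xi)\prod_i\Big[\frac{f(\xi_i)}{\phi(\xi_i)}\Big]^{1/m}\dd\xi .
\]
By (\ref{var}), the last product is $(\pi/(a-\alpha))^{k/2}e^{a|\bar\xi|^2+a\Var(\xi)}\prod_iP(\ct(y)+\xi_i,y)^{1/m}$. The terms in $\bar\xi$ cancel, and the substitution $\theta_i=\ct(y)+\xi_i$ removes the estimator. Now integrate over $y$. In the Gaussian case, $f/\phi$ is constant when $\ct$ is the posterior mean.\eop

Our main example is the signal model
\begin{equation}\label{awgn}
y(t)=x(t,\theta)+n(t),\qquad0\le t\le T,
\end{equation}
where the noise is white and Gaussian with spectral density $N_0/2$, and $\theta\mapsto x(\theta)=x(\cdot,\theta)$ is a measurable map into $L^2[0,T]$, whose norm is $\|\cdot\|$. The likelihood with respect to pure noise is $\exp\{(2\langle y,x(\theta)\rangle-\|x(\theta)\|^2)/N_0\}$. Hence
\begin{equation}\label{gaff}
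\int\prod_iP(y|\theta_i)^{w_i}\dd y=\exp\{-\Var_w(x(\theta_1),\ldots,x(\theta_m))/N_0\}.
\end{equation}
Take the prior $\mathcal N(0,\sigma^2)$. For a linear signal $\theta s(t)$ with $\|s\|^2=E_s$, Theorem 2 is exact for all $\alpha<\ac$, with $a=\frac1{2\sigma^2}+\frac{E_s}{N_0}$. For phase modulation, where $\|x(\theta+h)-x(\theta)\|^2=2E_x(1-\cos h)$, the case $m=2$ reads
\[
e^{\LB^*(\alpha)}\ge\frac a{2\sqrt{\pi\alpha}}\int_{-\infty}^\infty\exp\Big\{\Big(\beta-\frac1{2\sigma^2}\Big)\frac{h^2}4-\frac{E_x}{2N_0}(1-\cos h)\Big\}\dd h .
\]
For $\alpha<1/(2\sigma^2)$, choose $a=1/(2\sigma^2)$ and apply Jensen's inequality, noting that $\cos h$ has positive mean under a centered Gaussian law. This gives $\LB^*(\alpha)\ge-\frac12\ln(1-2\alpha\sigma^2)-\frac{E_x}{2N_0}$. The corresponding bound in \cite[Section 4.2]{M17} has $E_x/N_0$ as its last term.

\subsection{The Critical Value for a General Model}

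For Borel sets $A_i\subseteq\R^k$ and a probability vector $w$, define the affinity
\[
\rho_w(A_1,\ldots,A_m)=\E\prod_iP\{\Theta\in A_i|Y\}^{w_i},
\]
with $0^0=1$, again omitting a uniform $w$. For a dominated channel, this equals $\int\prod_i[\int_{A_i}P(y|\theta)P(\dd\theta)]^{w_i}\dd y$. Let $C_z=z+[0,1)^k$, and define
\[
S_m(\alpha)=\sum_{z_1,\ldots,z_m\in\Z^k}e^{\alpha\Var(z_1,\ldots,z_m)}\rho(C_{z_1},\ldots,C_{z_m}).
\]
Let $\alpha_m$ be the supremum of the values $\alpha>0$ for which this series converges, or zero if there are none.

Call a countable Borel partition $\{A_j\}$ of $\R^k$ {\it admissible} if its cells have uniformly bounded diameters and $\sum_jP\{\Theta\in A_j\}^\epsilon<\infty$ for every $\epsilon>0$. The unit cubes are admissible whenever the prior has finite moments of all orders.

\begin{theorem}
Consider an arbitrary Bayesian model.
\begin{enumerate}
\item For every $m\ge2$, $(1-1/m)\alpha_m\le\ac\le\alpha_m$. In particular, $\ac=\lim_m\alpha_m$.
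\item If $\{A_j\}$ is admissible and $\theta_j\in A_j$, then
\begin{equation}\label{chernoff}
\ac=\liminf_{\Var_w\to\infty}\ \frac{-\ln\rho_w(A_{j_0},\ldots,A_{j_k})}{\Var_w(\theta_{j_0},\ldots,\theta_{j_k})},
\end{equation}
where both the $k+1$ indices and the weights $w$ vary.
\item There is a single estimator whose cost is finite for all $\alpha<\ac$.
\end{enumerate}
\end{theorem}

Thus, ordinary Bhattacharyya coefficients always determine $\ac$ within a factor of two. For a scalar prior with all moments finite, two--point Chernoff coefficients determine it exactly, whatever the channel is. By part 3, $\ac$ is the maximum over all estimators of $\liminf_{r\to\infty}[-r^{-2}\ln P\{|\ct-\Theta|>r\}]$.

Admissibility cannot be dropped from part 2. Let $P\{Y=j\}\propto j^{-2}$ for $j\ge2$, and let $\Theta=2^Y\pm\sqrt{\ln Y}$ with a fair sign. Then $\ac=1$, whereas the right side of (\ref{chernoff}), for unit intervals, equals 2.

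\pf{Proof}
A bounded change of the error does not affect $\ac$, because $|u+v|^2\le(1+\epsilon)|u|^2+(1+1/\epsilon)|v|^2$. In parts 1 and 2, we may therefore assume that $\Theta=\theta_j$ whenever $\Theta\in A_j$, where in part 1 the cells are the cubes and their points are the corners $z$. Write $p_j(y)=P\{\Theta\in A_j|y\}$, and define $S_m$ for a general partition in the same way as for cubes.

Suppose that $\LB^*(\alpha)<\infty$. Then $p_j(y)\le M(y)e^{-\alpha|\theta_j-\theta^*(y)|^2}$. By (\ref{var}), for $0<\beta\le\alpha$,
\begin{equation}\label{point}
e^{\beta\Var_w}\prod_ip_{j_i}(y)^{w_i}\le M(y)\prod_ie^{-(\alpha-\beta)w_i|\theta_{j_i}-\theta^*(y)|^2}.
\end{equation}
In the other direction, Theorem 1 and the subadditivity of $x\mapsto x^{1/m}$ give, for every $\beta>0$,
\begin{equation}\label{upper}
\exp\{\LB^*((1-1/m)\beta)\}\le e^{R_m(\beta)}\le S_m(\beta).
\end{equation}

For part 1, take $w$ uniform and $\beta<\alpha$, sum (\ref{point}) over the lattice, and take expectations. A Gaussian sum over $\Z^k$ is bounded uniformly in its center, so $S_m(\beta)<\infty$. This proves $\ac\le\alpha_m$. The other inequality follows from (\ref{upper}).

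For part 2, let $\kappa$ be the right side of (\ref{chernoff}). The expectation of (\ref{point}) with $\beta=\alpha$ gives $\LB^*(\alpha)\ge\alpha\Var_w+\ln\rho_w$, so $\ac\le\kappa$. Conversely, let $0<\beta<\kappa$. Since $\rho_w\le1$, there is a constant $C\ge0$ such that
\begin{equation}\label{cbound}
\beta\Var_w+\ln\rho_w\le C
\end{equation}
for all choices of $k+1$ cells and weights. This extends to any number of cells. Indeed, on the polytope of weights with a given barycenter, $\Var_w$ is affine, and $\ln\rho_w$ is convex by H\"older's inequality. At the vertices, (\ref{cbound}) holds by Carath\'eodory's theorem. H\"older's inequality also gives $\rho\le\prod_iP\{\Theta\in A_{j_i}\}^{1/m}$. Therefore, for $0<\epsilon<1$,
\[
S_m((1-\epsilon)\beta)=\sum\big(e^{\beta\Var}\rho\big)^{1-\epsilon}\rho^{\epsilon}\le e^C\Big(\sum_jP\{\Theta\in A_j\}^{\epsilon/m}\Big)^m<\infty .
\]
By (\ref{upper}), $\ac\ge(1-1/m)(1-\epsilon)\beta$. Now let $m\to\infty$, $\epsilon\to0$ and $\beta\uparrow\kappa$.

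For part 3, assume $\ac>0$, and let $\beta_n>0$ increase strictly to $\ac$. Let $T_n$ be an estimator with finite cost at $\beta_{n+1}$. Put $U_1=T_1$. Let $U_{n+1}=T_{n+1}$ on the event $\mathcal B_n=\{|U_n-T_{n+1}|>K_n\}$, and $U_{n+1}=U_n$ elsewhere. Choose $K_n$ so large that $\E[e^{\beta_n|T_{n+1}-\Theta|^2}1_{\mathcal B_n}]\le2^{-n}$. Since $U_n-T_n$ is bounded, $U_n$ has finite cost at $\beta_n$. Since $P(\mathcal B_n)\le2^{-n}$, the sequence $U_n$ is almost surely eventually constant. Its limit $U$ satisfies, for every $l$,
\[
\E e^{\beta_l|U-\Theta|^2}\le\E e^{\beta_l|U_l-\Theta|^2}+\sum_{n\ge l}2^{-n}<\infty .
\]
This completes the proof.\eop

\subsection{Non--linear Signal Models}

\begin{theorem}
In the model (\ref{awgn}), suppose that there is an admissible partition for which the sets $x(A_j)$ have uniformly bounded diameters. Put $V(\theta)=-\ln P\{\Theta\in A_j\}$ for $\theta\in A_j$. Then
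\begin{equation}\label{signal}
\ac=\liminf_{\Var_w(\theta_0,\ldots,\theta_k)\to\infty}\
\frac{\sum_{i=0}^kw_iV(\theta_i)+\Var_w(x(\theta_0),\ldots,x(\theta_k))/N_0}{\Var_w(\theta_0,\ldots,\theta_k)}.
\end{equation}
For $k=1$, this becomes
\begin{equation}\label{scalar}
\ac=\liminf_{|\theta-\theta'|\to\infty}\frac{\big(\sqrt{V(\theta)}+\sqrt{V(\theta')}\,\big)^2+\|x(\theta)-x(\theta')\|^2/N_0}{(\theta-\theta')^2}.
\end{equation}
\end{theorem}

\pf{Proof}
Let $P'$ be the model in which the signal is replaced, on each cell, by its value at one point of that cell. If $r$ bounds the diameters, then $\E_{P'}(\dd P/\dd P')^p\le\exp\{p(p-1)r^2/N_0\}$ for all $p>1$, and the same holds with $P$ and $P'$ exchanged. By H\"older's inequality, an estimator with finite cost at $\alpha$ in one model has finite cost at every smaller value in the other. So the two models have the same $\ac$.

Apply (\ref{chernoff}) and (\ref{gaff}) to $P'$. This gives (\ref{signal}) for the chosen points of the cells. Moving the points inside their cells changes the square roots of the two variances by bounded amounts, which does not affect the limit.

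For $k=1$ and weights $(w,1-w)$, the ratio in (\ref{signal}) is
\[
\frac1{(\theta-\theta')^2}\Big[\frac{V(\theta)}{1-w}+\frac{V(\theta')}w+\frac{\|x(\theta)-x(\theta')\|^2}{N_0}\Big].
\]
Its infimum over $w$ is the ratio in (\ref{scalar}), and $\Var_w\to\infty$ forces $|\theta-\theta'|\to\infty$. Conversely, replacing $w$ by $(1-2\delta)w+\delta$ multiplies the ratio by at most $1/(1-2\delta)$, and it ensures that $\Var_w\to\infty$ when $|\theta-\theta'|\to\infty$. Let $\delta\to0$.\eop

Suppose that the prior has all moments finite. The hypothesis then holds for every signal of bounded energy. It also holds for every measurable signal in a finite--dimensional space whose energy has all moments finite, by using unit cubes for the pair $(\theta,x(\theta))$.

For the prior $\mathcal N(0,\sigma^2)$, suppose that the line can be partitioned into intervals on which the signal has uniformly bounded oscillation, and that the interval containing $\theta$ has length between $(2+|\theta|)^{-p}$ and 1, for some fixed $p$. This covers all signals whose derivative in $\theta$ grows at most polynomially in norm. The partition is admissible and $V(\theta)=\theta^2/(2\sigma^2)+O(1+|\theta|)$, so (\ref{scalar}) becomes (\ref{intro}).

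Formula (\ref{intro}) contains the values $\frac1{2\sigma^2}+\frac{E_s}{N_0}$ and $\frac1{2\sigma^2}$ found in \cite{M17} for linear modulation and for signals of constant energy. As another case, let $x(\theta)=\sqrt{E_s}\,\theta\,e(\theta)$ satisfy the above condition, where $\|e(\theta)\|=1$ and $\langle e(\theta),e(\theta')\rangle\to0$ as $|\theta-\theta'|\to\infty$. This describes amplitude modulation of asymptotically orthogonal carriers. Both terms in (\ref{intro}) are then asymptotically smallest at $\theta'=-\theta$, and $\ac=\frac1{2\sigma^2}+\frac{E_s}{2N_0}$.

\subsection{Phase Transitions}

Phase transitions of the cost were exhibited in \cite{M17}. The critical value can have them too, as a function of $\gamma=E_s/N_0$. Keep the Gaussian prior, and let the signal be a logarithmically quantized amplitude: $x(t,\theta)=\mathrm{sgn}(\theta)2^{\lfloor\log_2|\theta|\rfloor}s(t)$ for $|\theta|\ge1$, and zero otherwise. It is constant on unit intervals, so (\ref{intro}) applies.

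Let $\theta>\theta'$, with $\theta'\in[2^l,2^{l+1})$ and $\theta\in[2^{l+n-1},2^{l+n})$. The ratio in (\ref{intro}) decreases in $\theta$ and increases in $\theta'$. Its infimum is approached at $\theta'=2^l$, $\theta\uparrow2^{l+n}$, and it does not depend on $l$. Negative pairs are symmetric. Pairs of opposite signs, or with one point in $(-1,1)$, give at least $\frac1{2\sigma^2}+\frac\gamma4$ asymptotically, which is the limit of these infima as $n\to\infty$. Hence
\[
\ac=\inf_{n\ge1}\left[\frac1{2\sigma^2}\Big(1+\frac2{2^n-1}\Big)^2+\frac\gamma4\Big(1-\frac1{2^n-1}\Big)^2\right].
\]
The bracket is a quadratic in $1/(2^n-1)$, minimized at $(\gamma\sigma^2-4)/(\gamma\sigma^2+8)$. So $\ac=\frac1{2\sigma^2}+\frac\gamma4$ for $\gamma\sigma^2\le4$, and $\ac=\frac9{2\sigma^2}$ for $\gamma\sigma^2\ge28$. In between, $\ac$ is piecewise linear in $\gamma$, with infinitely many corners that accumulate at $\gamma\sigma^2=4$.

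\subsection{A Bound with a Logarithmic Gap}

The bound (\ref{sandwich}) becomes exact only as $m\to\infty$. We now ask how closely the cost itself can be approached with $k+1$ test points. Let $\mathcal S$ be the set of zero--mean distributions $\nu=\sum_{i=0}^kw_i\delta_{\lambda_i}$ on $\R^k$, and let $\|\nu\|^2$ denote the second moment. Define
\[
\Psi(\nu)=\ln\E\prod_{i=0}^k\big(\E\{e^{\lambda_i^T\Theta}|Y\}\big)^{w_i},\qquad
B(\alpha)=\sup_{\nu\in\mathcal S}\Big\{\Psi(\nu)-\frac{\|\nu\|^2}{4\alpha}\Big\}.
\]
The test points do not depend on $Y$. The supremum is thus over $d=k(k+1)$ real parameters, whereas the one in (\ref{exactb}) is over all joint distributions. In this subsection, $c$, $C$ and the constants in $O(\cdot)$ are positive and depend only on $k$.

\begin{theorem}
For every Bayesian model, every $\alpha>0$ and every $0<\epsilon<1$,
\begin{equation}\label{gap1}
\LB^*((1-\epsilon)\alpha)-\frac{k(k+1)}2\ln\frac1\epsilon-C\ \le\ B(\alpha)\ \le\ \LB^*(\alpha).
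\end{equation}
If $|\Theta|\le r$, then also
\begin{equation}\label{gap2}
\LB^*(\alpha)\le B(\alpha)+\frac{k(k+1)}2\ln(1+\alpha r^2)+C .
\end{equation}
For every $k$, the coefficient $k(k+1)/2$ is the best possible in both statements.
\end{theorem}

In particular, if the parameter is bounded and $\alpha$ grows linearly with the sample size $n$, as in \cite[Section 4.6]{M17}, then $B$ gives the minimum cost up to $O(\ln n)$, with no assumption on the observations.

The proof uses a covering lemma for the kernel
\[
G(\nu,\mu)=\prod_i\Big[\int e^{-|\lambda_i-\xi|^2/2}\mu(\dd\xi)\Big]^{w_i}.
\]

\begin{lemma}
For $R\ge1$, there is a set $\mathcal S_R\subset\mathcal S$ of at most $CR^d$ elements such that every compactly supported zero--mean distribution $\mu$ satisfies
\[
\sum_{\nu\in\mathcal S_R}G(\nu,\mu)\ge c\,(1-\|\mu\|^2/R^2).
\]
\end{lemma}

\pf{Proof}
The left side is concave and weakly continuous in $\mu$, and the right side is affine. By approximation and Carath\'eodory's theorem, it suffices to treat $\mu=\sum_iw_i\delta_{\lambda_i}\in\mathcal S$ with $\|\mu\|\le R$. Order the weights so that $w_0\ge\cdots\ge w_k$.

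Call an atom heavy if $w_i\ge((k+1)R)^{-2}$, and let $0,\ldots,l$ index the heavy atoms. The other atoms have total mass at most $1/4$, and each satisfies $w_i|\lambda_i|\le R\sqrt{w_i}\le1/(k+1)$. For $i\le l$, choose $a_i=2^{-j_i}$, with $j_i$ an integer, such that $a_i\le\sqrt{w_i}<2a_i$. Let $z_i=\lfloor a_i\lambda_i\rfloor\in\Z^k$. The list $(j_i,z_i)_{i\le l}$ is the {\it label} of $\mu$.

For each label that occurs, choose one distribution $\mu'$ with that label, keep its heavy atoms, renormalize, and subtract the mean $e$, which satisfies $|e|\le4/3$. The resulting distributions $\nu=\sum_{i\le l}\tilde w_i\delta_{\lambda_i'-e}$ form $\mathcal S_R$. If $\mu$ has the same label as $\mu'$, then $\tilde w_i\le6a_i^2\le6w_i$ and $|\lambda_i'-\lambda_i|\le\sqrt k/a_i$. Hence
\[
\ln G(\nu,\mu)\ge\sum_{i\le l}\tilde w_i\Big(\ln w_i-\frac k{a_i^2}-|e|^2\Big)\ge-6\ln(k+1)-6k(k+1)-2 .
\]

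It remains to count the labels. Since $|a_i\lambda_i|\le R$, each $z_i$ takes $O(R^k)$ values. Each $j_i$ takes $O(R)$ values. So there are $O(R^{k(k+1)})$ labels with $l<k$.

For $l=k$, fix $j_k=j$, and note that $2^{-j}R\ge1/(2k+2)$. There are at most $(j+1)^k$ choices of the other $j_i$, and $O(R^{k^2})$ choices of $z_1,\ldots,z_k$. The zero--mean condition reads
\[
a_0\lambda_0=-\sum_{i=1}^k\frac{a_0w_i}{w_0a_i}\,a_i\lambda_i,\qquad\text{where}\quad\frac{a_0w_i}{w_0a_i}\le\frac{4a_i}{a_0}=O(a_i).
\]
So $z_0$ lies within distance $O(1+2^{-j}R)=O(2^{-j}R)$ of the span of $z_1,\ldots,z_{k-1}$. This leaves $O(2^{-j}R^k)$ choices of $z_0$. The total is $O(R^d)\sum_j(j+1)^k2^{-j}=O(R^d)$.\eop

\pf{Proof of Theorem 5}
Since $\alpha|u|^2\ge\lambda^Tu-|\lambda|^2/(4\alpha)$, we have
\[
M(y)\ge e^{-\lambda_i^T\theta^*(y)-|\lambda_i|^2/(4\alpha)}\,\E\{e^{\lambda_i^T\Theta}|y\}.
\]
The geometric mean with weights $w_i$ eliminates $\theta^*(y)$, and so $B(\alpha)\le\LB^*(\alpha)$.

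Next, let $\Theta$ be bounded, and rescale it so that $\alpha=1/2$. Let $\mu_y$ be the conditional law of $\xi=\Theta-\theta^*(Y)$ under $Q_\alpha$. It has zero mean by (\ref{tilt}). The right side of the last display equals $M(y)\int e^{-|\lambda_i-\xi|^2/2}\mu_y(\dd\xi)$. Therefore
\begin{equation}\label{kernel}
\Psi(\nu)-\tfrac12\|\nu\|^2=\LB^*(\tfrac12)+\ln\E_{Q_{1/2}}G(\nu,\mu_Y).
\end{equation}
Apply Lemma 3 with $R^2=1+2\mmse(Q_{1/2})$, and average over $Y$. Some $\nu\in\mathcal S_R$ then has $\E_{Q_{1/2}}G(\nu,\mu_Y)\ge cR^{-d}$. Undoing the scaling, and writing $v_\alpha=\mmse(Q_\alpha)$, we obtain
\begin{equation}\label{gap3}
\LB^*(\alpha)\le B(\alpha)+\frac d2\ln(1+\alpha v_\alpha)+C .
\end{equation}
Since $v_\alpha\le r^2$, this proves (\ref{gap2}).

For bounded $\Theta$, the function $\LB^*$ is finite, and it is convex by (\ref{exactb}), hence continuous. Let $\beta$ maximize $\LB^*(\beta)+\frac d2\ln(\alpha-\beta)$ over $[(1-\epsilon)\alpha,\alpha)$. By (\ref{mb}) and (\ref{tilt}),
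\begin{equation}\label{slope}
\LB^*(\beta')\ge\LB^*(\beta)+(\beta'-\beta)v_\beta\qquad\text{for all }\beta'>0 .
\end{equation}
Maximality therefore forces $v_\beta\le d/(2(\alpha-\beta))$. Using (\ref{gap3}) at $\beta$ and the monotonicity of $B$,
\[
\LB^*((1-\epsilon)\alpha)+\frac d2\ln(\epsilon\alpha)\le\LB^*(\beta)+\frac d2\ln(\alpha-\beta)\le B(\alpha)+\frac d2\ln\Big(\alpha+\frac{\alpha d}2\Big)+C .
\]
This is (\ref{gap1}) for bounded $\Theta$. Conditioning on $\mathcal E_n$ increases $\Psi(\nu)$ by at most $-\ln P(\mathcal E_n)$, so Lemma 1 gives the general case.

To prove optimality, let $e_0,\ldots,e_k$ be the vertices of a regular simplex inscribed in the unit sphere. Fix a small $\delta=\delta(k)>0$ with the following property: whenever $|u_i-e_i|\le\delta$ for all $i$, the $u_i$ are affinely independent, and every point of norm at most $\delta$ has all its barycentric coordinates at least $\delta$. For large $R$, let $\mathcal Y$ be the set of tuples $y=(y_0,\ldots,y_k)$ of lattice points with $|y_i-Re_i|\le\delta R$. Its size is of order $R^d$.

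Let $\mu_y$ be the zero--mean distribution on the points of $y$. Under $Q$, let $Y$ be uniform on $\mathcal Y$ and let $\Theta$ have the conditional law $\mu_Y$. Define $P$ by $\dd P/\dd Q\propto e^{-|\theta|^2/2}$. At $\alpha=1/2$, the first--order condition gives $\theta^*=0$, and so $Q_{1/2}=Q$.

Fix a zero--mean $\nu$, and put $h(y)^2=\int\min_i|\lambda-y_i|^2\nu(\dd\lambda)$. Then $G(\nu,\mu_y)\le e^{-h(y)^2/2}$. Suppose that $h(y)\le\delta R$. Moving each $\lambda$ to the nearest $y_i$ shifts the mean by at most $\delta R$, so each $y_i$ receives mass at least $\delta$. For any $y'\in\mathcal Y$ and small $\delta$, the point of $y'$ nearest to $y_i$ is $y_i'$. The triangle inequality, applied on the set of $\lambda$ sent to $y_i$, gives
\[
\sqrt\delta\,|y_i-y_i'|\le h(y)+h(y').
\]
Hence at most $C(1+u)^d$ tuples have $h(y)\le u$, for $u\le\delta R$. For larger $u$, the same bound follows from the size of $\mathcal Y$. Thus $\sum_yG(\nu,\mu_y)\le C$, and (\ref{kernel}) yields
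\[
\LB^*(\tfrac12)-B(\tfrac12)\ge d\ln R-C .
\]
Since $|\Theta|\le2R$, the coefficient in (\ref{gap2}) is optimal. With $\epsilon=R^{-2}$, (\ref{slope}) at $\beta=1/2$ gives $\LB^*((1-\epsilon)/2)\ge\LB^*(1/2)-2$. So the coefficient in (\ref{gap1}) is optimal too.\eop

\section{The Non--Bayesian Regime}

\subsection{The Linear Signal Model and Exponential Families}

The bound (\ref{mnb}) can be improved with no further information about the model. We linearize the square by the Hubbard--Stratonovich identity, and we let the reference point depend on the auxiliary Gaussian variable. The remaining step is the standard duality between divergences and cumulant generating functions (see, e.g., \cite{AH}).

\begin{theorem}
Let $N\sim\mathcal N(0,I_k)$. For every family and every $0\le\beta\le\alpha$,
\[
\LN^*(\theta,\alpha)\ge\ln\E\exp\sup_{\ttt}\Big\{\sqrt{2(\alpha-\beta)}\,N^T(\ttt-\theta)
+\beta L_{\mathrm{NB}}(\ttt)+\beta|\ttt-\theta|^2-D(P_{\ttt}\|P_\theta)\Big\}.
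\]
The case $\beta=\alpha$ is (\ref{mnb}), optimized over $\ttt$. The case $\beta=0$ holds with equality for every exponential family whose natural parameter ranges over $\R^k$, parametrized by the mean of its natural statistic.
\end{theorem}

\pf{Proof}
Let $\ct=\theta+f$ be unbiased, and let $\lambda=\sqrt{2(\alpha-\beta)}\,N$. Then $e^{\alpha|f|^2}$ is the expectation of $e^{\lambda^Tf+\beta|f|^2}$ over $N$. Exchange the expectations. For each $\lambda$, apply (\ref{dv}) with $Q=P_{\ttt}$, using $\E_{\ttt}f=\ttt-\theta$ and $\E_{\ttt}|f|^2\ge L_{\mathrm{NB}}(\ttt)+|\ttt-\theta|^2$. In the exponential family, take $\beta=0$ and let $\ct$ be the natural statistic. The measure proportional to $e^{\lambda^Tf}\dd P_\theta$ belongs to the family, and it gives equality in (\ref{dv}).\eop

For the linear signal model and $\alpha<E_s/N_0$, Theorem 6 gives the exact value $-\frac12\ln(1-\alpha N_0/E_s)$. The bound (\ref{mnb}) gives only $\alpha N_0/(2E_s)$, which is less than $1/2$ \cite[Section 5.1]{M17}. Theorem 6 is also exact for the Bernoulli source, at every sample size.

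\subsection{The Critical Value}

\begin{theorem}
If $D(P_{\ttt}\|P_\theta)<\infty$ for all $\ttt\in\mathcal A$, then the critical value at $\theta$ satisfies
\[
\sqrt{\ac}=\liminf_{b(g)\to\infty}\frac{\E_\theta\big[|g|\sqrt{\ln^+|g|}\big]}{b(g)},
\]
where $g$ ranges over the test functions with $\E_\theta|g|=1$.
\end{theorem}

\pf{Proof}
Let $\kappa$ be the right side. If $\ct=\theta+f$ is unbiased, then (\ref{young}) with $\delta=1$ gives $\sqrt\alpha\,b(g)\le J(g)+\E_\theta\Phi(f)$. Hence $\sqrt{\ac}\le\kappa$.

Conversely, let $0<\alpha<\beta<\kappa^2$. There is a constant $C$ such that $b(g)\le J(g)/\sqrt\beta+C$ whenever $\E_\theta|g|=1$. This forces $b(g)=0$ if $g$ vanishes almost surely, since any multiple of such a $g$ may be added to a normalized one. By homogeneity, and since $a\sqrt{\ln^+(1/a)}\le1$ for $a>0$, every test function satisfies
\[
b(g)\le\frac{J(g)+1}{\sqrt\beta}+C\,\E_\theta|g| .
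\]
In the definition of $\Phi^*(g)$, take $u$ parallel to $g$ with $\alpha|u|^2=\ln^+|g|$. This gives $\E_\theta\Phi^*(g)\ge J(g)/\sqrt\alpha-\E_\theta|g|-1$. Therefore
\[
b(g)-\E_\theta\Phi^*(g)\le1+\frac1{\sqrt\beta}+\sup_{z\ge0}\Big\{(C+1)z-\Big(\frac1{\sqrt\alpha}-\frac1{\sqrt\beta}\Big)z\sqrt{\ln^+z}\Big\}<\infty .
\]
By Lemma 2, $\LN^*(\theta,\alpha)<\infty$.\eop

A single likelihood ratio already gives
\begin{equation}\label{single}
\ac\le\liminf_{|\ttt|\to\infty}\frac{\big(\E_{\ttt}\sqrt{\ln^+\ell_{\ttt}}\,\big)^2}{|\ttt-\theta|^2}.
\end{equation}
By Jensen's inequality, the numerator is at most $D(P_{\ttt}\|P_\theta)+1$. It can be smaller by a constant factor when the log--likelihood ratio does not concentrate, as in the next example.

\subsection{The Fading Signal Model}

Let $y(t)=H\theta s(t)+n(t)$, with $\mathcal A=\R$. The gain $H$ is independent of the noise and is observed together with $y$. Its law does not depend on $\theta$, and $0<\E H^2<\infty$. Put $\gamma=E_s/N_0$, $z=\langle y,s\rangle/E_s$ and $\Delta=\ttt-\theta$. Then $D(P_{\ttt}\|P_\theta)=\gamma\Delta^2\E H^2$.

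For each fixed $\ttt$, the estimator $\ttt+H(z-H\ttt)/\E H^2$ is unbiased, and its MSE at $\ttt$ is $1/(2\gamma\E H^2)$. No valid $L_{\mathrm{NB}}(\ttt)$ can exceed this. So the right side of (\ref{mnb}) is at most $1/2$ whenever $\alpha\le\gamma\E H^2$, for all choices of $\ttt$ and $L_{\mathrm{NB}}$.

Under $P_{\ttt}$, we have $\ln\ell_{\ttt}=\gamma H^2\Delta^2+\sqrt{2\gamma}\,H\Delta N$, where $N$ is standard normal and independent of $H$. Hence $\E_{\ttt}\sqrt{\ln^+\ell_{\ttt}}\le\sqrt\gamma\,|\Delta|\,\E|H|+O(\sqrt{|\Delta|})$, and (\ref{single}) gives $\ac\le\gamma(\E|H|)^2$. Conversely, for the fixed point $\theta$, the estimator $\theta+\mathrm{sgn}(H)(z-H\theta)/\E|H|$ is unbiased. With $\mathrm{sgn}(0)=1$, its error under $P_\theta$ is Gaussian with variance $1/(2\gamma(\E|H|)^2)$. Thus
\[
\ac=\frac{E_s}{N_0}\,(\E|H|)^2 .
\]
On the interval $\gamma(\E|H|)^2<\alpha\le\gamma\E H^2$, which is non--empty unless $|H|$ is constant, every unbiased estimator has infinite cost, while (\ref{mnb}) yields at most $1/2$. For Rayleigh fading, the ratio between the endpoints of this interval is $\pi/4$.

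\end{document}
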